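\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathcal{F}_{op}}
\newcommand{\Fr}{\mathcal{F}_{op}^{\,r}}
\newcommand{\Fn}{\mathcal{F}_{op}^{\,n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On a block matrix proof of the correspondence between regular and non-regular operator monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gibilisco, Hansen and Isola that $f\to\tilde f$ maps the regular operator monotone functions bijectively onto the non-regular ones. The main step is to read off one corner of a $2\times2$ block matrix. No integral representation, analytic continuation, L\"owner matrix or differentiability theorem is used.

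\smallskip
\noindent 2020 {\sl Mathematics Subject Classification.} Primary 47A63; Secondary 47A64, 94A17.

\noindent {\sl Key words and phrases.} Operator monotone functions, block matrices, skew information.
\end{abstract}

\section{Introduction}

The skew information of Wigner and Yanase \cite{WY}, and its one-parameter extension due to Dyson, measure how far a state is from commuting with an observable. Both belong to Hansen's family of metric adjusted skew informations \cite{H08}. This family is indexed by the symmetric normalized operator monotone functions $f$ that are \emph{regular}, meaning that $f(0)>0$. Each of its members is the difference between the ordinary variance and a generalized variance \cite{GII}, and the latter is governed by the function
\[
\tilde f(x)=\frac12\left[(x+1)-(x-1)^2\,\frac{f(0)}{f(x)}\right]\qquad x>0.
\]
Gibilisco, Imparato and Isola \cite{GII} showed that $\tilde f$ is operator monotone and non-regular. Gibilisco, Hansen and Isola \cite[Theorem 5.1]{GHI} then proved that $f\to\tilde f$ is a bijection between the regular and the non-regular functions. Our purpose is to give an elementary proof of this theorem.

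The argument in \cite{GHI} rests on the canonical integral representation of $1/f$ from \cite{H08}, and thus on L\"owner's theorem. The operator monotonicity of $\tilde f$ is derived from the operator concavity of a function of two variables. Surjectivity is obtained by representing a non-regular function by a measure, excluding an atom at zero and changing the density. Petz and Szab\'o \cite{PS} treated the first half differently, by continuing the extreme points of the same representation to the upper half-plane.

The theorem can also be assembled from general results. The operator convexity of $(x-1)^2/f(x)$, which gives the first half, is discussed in \cite{LR99,HP13}. For surjectivity one needs to know that if $g$ is operator monotone, then so is
\begin{equation}\label{taylor}
x\to\frac{g(x)-g(1)-g'(1)(x-1)}{(x-1)^2}\,.
\end{equation}
This follows from a theorem of Horn and Donoghue on L\"owner matrices (see \cite[Remark 2.8]{HS}), or from two applications of the theorem of Bendat and Sherman \cite{BS} (see \cite[Section 4]{BU}). The difficulty then lies in the quoted results. For instance, the streamlined proof of the Bendat--Sherman theorem in \cite[Section 3]{H13} uses regularization, the first two derivatives of a matrix function, and the criteria of L\"owner and Kraus.

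We replace all of this by one identity. Write $g(x)=\frac{x+1}2-(x-1)^2h(x)$. Then
\[
g(X)_{11}=1-\eps^2\,h(X)_{22}\qquad\text{for}\qquad
X=\begin{pmatrix}1&\eps\\ \eps&A\end{pmatrix}.
\]
The left-hand side increases with $A$, and letting $\eps\to0$ shows that $h(A)$ decreases. Up to a constant factor, $1/h$ is the required preimage of $g$. The other half of the theorem is obtained by completing a square. The only result quoted in the proof is the elementary equivalence of operator monotonicity and operator concavity for positive functions.

Testing an operator inequality on block matrices is a classical method, see \cite{HP82}, and the operator monotonicity of \eqref{taylor} is, as just explained, a known statement. Our contribution is its derivation from the above identity, which we have not seen elsewhere, and the resulting proof of the correspondence.

\section{Operator monotone functions and regularity}

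A function $f:(0,\infty)\to\mathbb R$ is \emph{operator monotone} if $0<A\le B$ implies $f(A)\le f(B)$ for matrices of every order, and \emph{operator monotone decreasing} if $-f$ is operator monotone. It is \emph{operator concave} if $A\to\langle\xi,f(A)\xi\rangle$ is concave on the positive definite matrices, for every order and every vector $\xi$. Since inversion reverses the order of positive definite matrices, a positive function is operator monotone exactly when its reciprocal is operator monotone decreasing. In matrix formulas a number stands for the corresponding multiple of the identity.

\begin{definition}
We denote by $\F$ the set of operator monotone functions $f:(0,\infty)\to(0,\infty)$ that are normalized, $f(1)=1$, and symmetric, $f(x)=xf(x^{-1})$. With $f(0)=\lim_{x\to0}f(x)$, the regular and the non-regular functions form the sets
\[
\Fr=\{f\in\F\mid f(0)>0\},\qquad \Fn=\{f\in\F\mid f(0)=0\}.
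\]
\end{definition}

The following standard result goes back to Hansen and Pedersen \cite[Theorem 2.5]{HP82}. A short proof of this form of it, by matrix inequalities alone, is in \cite[Section 2]{H13}.

\begin{theorem}\label{concave}
A function $f:(0,\infty)\to(0,\infty)$ is operator monotone if and only if it is operator concave.
\end{theorem}

In particular, the functions in $\F$ are concave and continuous.

\section{Some preliminary results}

We first recall the bounds of Kubo and Ando \cite{KA}, together with a proof.

\begin{lemma}\label{bounds}
If $g\in\F$, then $\dfrac{2x}{x+1}\le g(x)\le\dfrac{x+1}2$ for $x>0$.
\end{lemma}

\begin{proof}
Concavity and symmetry give
\[
1=g\Big(\frac1{x+1}\cdot x+\frac x{x+1}\cdot x^{-1}\Big)\ge\frac{g(x)+xg(x^{-1})}{x+1}=\frac{2g(x)}{x+1}.
\]
For the lower bound, apply this to $x/g(x)=1/g(x^{-1})$, which also lies in $\F$.
\end{proof}

\begin{proposition}\label{corner}
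For $g\in\F$ there is a continuous, operator monotone decreasing function $h:(0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{h}
g(x)=\frac{x+1}2-(x-1)^2h(x)\qquad\text{and}\qquad h(x^{-1})=xh(x).
\end{equation}
\end{proposition}

\begin{proof}
The first equation defines $h(x)$ for $x\ne1$, and the second then expresses the symmetry of $g$. Both hold at $x=1$ whatever value is given to $h(1)$. For $A>0$ and small $\eps>0$ consider the positive definite block matrix
\[
X=X_\eps(A)=\begin{pmatrix}1&\eps\\ \eps&A\end{pmatrix}.
\]
We have $g(X)=\frac12(X+1)-(X-1)h(X)(X-1)$, and the first block row of $X-1$ is $(0,\eps)$. The upper left block of $g(X)$ is therefore
\[
g(X)_{11}=1-\eps^2\,h(X)_{22}.
\]
If $A\le B$, then $X_\eps(A)\le X_\eps(B)$, so the operator monotonicity of $g$ yields
\begin{equation}\label{key}
h(X_\eps(A))_{22}\ge h(X_\eps(B))_{22}.
\end{equation}
If $h$ is continuous, letting $\eps\to0$ gives $h(A)\ge h(B)$, as desired.

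It only remains to choose $h(1)$ so that $h$ is continuous. Away from $1$ the function $h$ is continuous, and $0\le h\le\frac12$ by Lemma \ref{bounds}. For a number $x\ne1$, the $2\times2$ matrix $X_\eps(x)$ has eigenvalues $\lambda\to x$ and $\lambda'\to1$ as $\eps\to0$. By the spectral theorem there is a weight $w\in[0,1]$ with
\[
x=w\lambda+(1-w)\lambda',\qquad h(X_\eps(x))_{22}=wh(\lambda)+(1-w)h(\lambda').
\]
The first equation forces $w\to1$, so the second gives $h(X_\eps(x))_{22}\to h(x)$. By \eqref{key}, $h$ is thus non-increasing on $(0,\infty)\setminus\{1\}$. Its one-sided limits at $1$ exist, and they agree because $h(x^{-1})=xh(x)$. We take their common value as $h(1)$.
\end{proof}

\begin{remark}
A reader who grants that operator monotone functions are smooth may skip Lemma \ref{bounds} and the last paragraph of the proof. Indeed, symmetry gives $g'(1)=\frac12$, so $h$ is continuous by Taylor's formula and non-negative by concavity.
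\end{remark}

\section{The correspondence $f\to\tilde f$}

\begin{theorem}[Gibilisco, Hansen and Isola]\label{main}
Setting
\[
\tilde f(x)=\frac12\left[(x+1)-(x-1)^2\,\frac{f(0)}{f(x)}\right]\qquad x>0
\]
defines a bijection $f\to\tilde f$ of $\Fr$ onto $\Fn$.
\end{theorem}

\begin{proof}
\emph{The map takes values in $\Fn$.} Let $f\in\Fr$. By inspection $\tilde f$ is normalized and symmetric, and $\tilde f(0)=0$. For $0<x\le1$ the inequality $f(0)\le f(x)$ gives $2\tilde f(x)\ge x(3-x)>0$, so by symmetry $\tilde f$ is positive everywhere. Completing a square, we obtain for $A>0$ and any vector $\xi$
\[
2\langle\xi,\tilde f(A)\xi\rangle=\min_\eta\Big\{\langle\xi,(A+1)\xi\rangle-2\,\mathrm{Re}\,\langle\eta,(A-1)\xi\rangle+\frac{\langle\eta,f(A)\eta\rangle}{f(0)}\Big\},
\]
the minimum being attained at $\eta=f(0)f(A)^{-1}(A-1)\xi$. For fixed $\eta$ the expression in braces is concave in $A$ by Theorem \ref{concave}, and a minimum of concave functions is concave. Hence $\tilde f$ is operator concave, and therefore operator monotone by the same theorem.

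\emph{The map is injective.} The function $\tilde f$ determines $f(0)/f(x)$ for $x\ne1$. The limit of this quotient as $x\to1$ is $f(0)$, so $\tilde f$ determines $f$.

\emph{The map is surjective.} Let $g\in\Fn$ and take $h$ from Proposition \ref{corner}. Since $g(0)=0$, we have $h(x)\to\frac12$ as $x\to0$. Thus $h(x)=h(x^{-1})/x$ is positive for large $x$, and hence for all $x$ because $h$ is non-increasing. The function
\[
f(x)=\frac{h(1)}{h(x)}\qquad x>0
\]
is then positive, operator monotone, normalized and symmetric, and $f(0)=2h(1)>0$. So $f\in\Fr$ and $f(0)/f=2h$, and the first equation in \eqref{h} reads $g=\tilde f$.
\end{proof}

\begin{remark}
The minimum formula used above is the usual device for proving the joint convexity of $(K,M)\to K^*M^{-1}K$, a result found in \cite{LR74,Ando}.
\end{remark}

\section{Some applications}

The following two consequences appear in \cite[Section 6]{GHI}. Both can be read off from the construction above.

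\subsection{The inverse map}

By the proof of Theorem \ref{main}, the preimage of $g\in\Fn$ is
\begin{equation}\label{inverse}
f(x)=\frac{c\,(x-1)^2}{x+1-2g(x)}\quad(x\ne1),\qquad
c=f(0)=\lim_{x\to1}\frac{x+1-2g(x)}{(x-1)^2}\,.
\end{equation}
The existence and the positivity of the limit are part of what was proved. In terms of derivatives $c=-g''(1)$, which is the form given in \cite{GHI}.

\subsection{The Wigner-Yanase-Dyson functions}

The next result is due to Petz and Hasegawa \cite{PH}; see Furuta \cite{F} for another elementary proof.

\begin{proposition}
For $0<\beta<1$ the function
\[
f_\beta(x)=\beta(1-\beta)\frac{(x-1)^2}{(x^\beta-1)(x^{1-\beta}-1)},\qquad f_\beta(1)=1,
\]
belongs to $\Fr$.
\end{proposition}

\begin{proof}
The powers $x^\beta$ and $x^{1-\beta}$ are operator monotone by the L\"owner--Heinz inequality, so $g(x)=\frac12(x^\beta+x^{1-\beta})$ lies in $\Fn$. Since $x+1-2g(x)=(x^\beta-1)(x^{1-\beta}-1)$, formula \eqref{inverse} gives $c=\beta(1-\beta)$ and $f=f_\beta$.
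\end{proof}

\end{document}
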